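\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs,tcolorbox}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newtheorem*{hypothesis}{Incidence Hypothesis}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Dynamic Independent Sets of Disks and Balls\\ in Polylogarithmic Worst-Case Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhore, N\"ollenburg, T\'oth, and Wulms showed that a constant-factor approximate maximum independent set of disks can be maintained in polylogarithmic expected amortized update time. They left open whether this can be done deterministically in the worst case, and whether it extends to balls and other fat objects.

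We maintain a $(10+\eps)$-approximation for disks of arbitrary radii, deterministically, with $O(\log^8 n)$ worst-case update time and $O(1)$ changes to the solution per update. One ingredient is a dynamic planar nearest/farthest neighbor data structure with polylogarithmic worst-case update and query time.

For balls, and for fat objects of constant description complexity in any fixed dimension, we maintain an $O(\log\log n)$-approximation in polylogarithmic worst-case time. This ratio is optimal for balls in dimension $d\ge4$, assuming that point--line incidence queries cannot be answered in subpolynomial time with almost linear space. More generally, for update time $t$ above a fixed power of $\log n$, the optimal ratio is $\Theta(1+\log(\log n/\log t))$. The same assumption rules out a constant ratio in subpolynomial update time for weighted disks in the plane.
\end{abstract}

\section{Introduction}

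In the geometric maximum independent set (\textsc{MIS}) problem, we are given $n$ objects in $\R^d$ and look for a largest subset of pairwise disjoint objects. We denote its cardinality by $\OPT$. The problem is \textsf{NP}-hard for unit disks~\cite{CCJ90}, and it has polynomial-time approximation schemes for disks and for fat objects in any fixed dimension~\cite{Chan03,EJS05}.

\medskip\noindent\textbf{Dynamic Geometric Independent Set.}
In the dynamic problem, a good solution has to be maintained while objects are inserted and deleted. Henzinger et al.~\cite{HNW20} gave algorithms for intervals, hypercubes, and boxes. Cardinal et al.~\cite{CIK21} obtained sublinear worst-case update times for fat objects, including a $(5+\eps)$-approximation for disks in $\tilde O(n^{3/4})$ time.

Bhore, N\"ollenburg, T\'oth, and Wulms~\cite{BNTW} were the first to reach polylogarithmic update time for disks. Their ratio is a large constant, and their time bound is expected and amortized. Bhore and Chan~\cite{BC25b} found a simpler $O(1)$-approximation with fewer logarithmic factors, again with an amortized bound. They also showed~\cite{BC25a} that for fat objects in $\R^d$, even weighted ones, a constant ratio is possible in $O(n^\delta)$ amortized time for every fixed $\delta>0$. The constant depends on $\delta$. These results leave the following question, which goes back to the conclusions of~\cite{BNTW}.

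\begin{tcolorbox}
\begin{question}\label{q}
Can a constant-factor approximate \textsc{MIS} of disks be maintained deterministically in polylogarithmic worst-case update time? Is the same possible for balls, or for fat objects, in every fixed dimension?
\end{question}
\end{tcolorbox}

\subsection*{Our Contributions}

We answer the first part of Question~\ref{q} positively. Under a hypothesis on range searching we answer the second part negatively, and we determine the ratio that is possible instead. See Table~\ref{table}.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Objects & Ratio & Update time & Reference\\
\midrule
Disks & $5+\eps$ & $\tilde O(n^{3/4})$ worst-case & \cite{CIK21}\\
 & $O(1)$ & polylog.\ expected amortized & \cite{BNTW}\\
 & $O(1)$ & polylog.\ amortized & \cite{BC25b}\\
 & $10+\eps$ & $O(\log^8 n)$ worst-case & Theorem~\ref{thm:disks}\\
\midrule
Fat objects in $\R^d$ & $O_\delta(1)$ & $O(n^\delta)$ amortized & \cite{BC25a}\\
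 & $O(\log(1/\delta))$ & $O(n^\delta)$ worst-case & Theorem~\ref{thm:fat}\\
 & $O(\log\log n)$ & polylog.\ worst-case & Theorem~\ref{thm:fat}\\
\midrule
Balls in $\R^4$; weighted disks & $\Omega(\log\log n)$ & polylog.\ expected amortized & Theorem~\ref{thm:lb}\\
\bottomrule
\end{tabular}
\caption{Old and new bounds. The last row is a conditional lower bound.}\label{table}
\end{table}

\begin{theorem}\label{thm:disks}
For every fixed $\eps>0$, a $(10+\eps)$-approximate \textsc{MIS} of a fully dynamic set of disks of arbitrary radii can be maintained deterministically in $O(\log^8 n)$ worst-case update time, with $O(1)$ changes to the solution per update.
\end{theorem}

Bhore et al.~\cite{BNTW} identified dynamic farthest neighbor search as the obstacle to a worst-case bound. Chan's data structure and its successors~\cite{Chan10,Chan20,KMRSS20,Liu22} have amortized update times. In Section~\ref{sec:envelope} we remove the amortization in the case of planes, which turns out to be all that we need.

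\begin{theorem}\label{thm:envelope}
A set of planes in $\R^3$ can be maintained deterministically in $O(\log^5 n)$ worst-case update time so that a lowest plane on a vertical query line can be found in $O(\log^3 n)$ time. By lifting, the same bounds hold for nearest and farthest neighbor queries among points in the plane.
\end{theorem}

No such data structure is known in high dimensions. Nevertheless, slow range queries are enough if we accept a slowly growing ratio.

\begin{theorem}\label{thm:fat}
Consider fat objects of constant description complexity in $\R^d$, for fixed $d$. For every $2\le t\le n$, an $O\bigl(1+\log\frac{\log n}{\log t}\bigr)$-approximate \textsc{MIS} can be maintained deterministically in $t\cdot(\log n)^{O(1)}$ worst-case update time, with $O(1)$ changes to the solution per update. In particular, $t=2$ gives ratio $O(\log\log n)$ in polylogarithmic time.
\end{theorem}

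Our lower bounds rest on the \emph{Incidence Hypothesis}, stated in Section~\ref{sec:lb}. It says that, with almost linear space, deciding whether a query line contains one of $m$ given points takes $m^{\Omega(1)}$ time.

\begin{theorem}\label{thm:lb}
Assume the Incidence Hypothesis. Consider a possibly randomized algorithm that maintains an $\alpha$-approximate solution in expected amortized update time $t\ge\log n$.
\begin{enumerate}
\item[(i)] For balls in $\R^d$ with $d\ge4$, we have $\alpha=\Omega\bigl(\log\frac{\log n}{\log t}\bigr)$.
\item[(ii)] The same bound holds for the maximum-weight independent set of disks in the plane.
\item[(iii)] For unweighted disks and $t=n^{o(1)}$, we have $\alpha\ge2-o(1)$.
\end{enumerate}
\end{theorem}

All of these results concern one operation: finding a large object that avoids a small region in which we have already chosen objects.
\begin{enumerate}
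\item For disks, this operation takes polylogarithmic time. A greedy pass over a quadtree then finds a solution in time nearly proportional to its size, so we can keep recomputing the solution in the background (Section~\ref{sec:disks}).
\item In general, the operation takes $n^{1-\beta}$ time for a small constant $\beta>0$. We let each query return a large stock of objects, which survives many deletions. This reduces the problem to instances of size $n^{1-\Omega(1)}$, and it increases the ratio by only an \emph{additive} constant (Section~\ref{sec:fat}).
\item Conversely, an adversary can nest about $\log\log n$ range searching instances, each polynomially smaller than the previous one. The position of each instance is a query to the previous one, and inserting it does not give the algorithm enough time to answer that query (Section~\ref{sec:lb}).
\end{enumerate}

\section{Preliminaries}\label{sec:pre}

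\paragraph{Conventions.}
We write $n$ for the largest number of objects that have been present at one time. An object that is inserted again after its deletion counts as a new object. We describe our data structures for a known number $N$ of updates, starting from the empty set. Standard worst-case global rebuilding~\cite{Overmars83} then handles arbitrary sequences with $N=O(n)$.

Our algorithms use a real RAM with the usual constant-time quadtree primitives~\cite[Chapter~2]{HP11}: floor, integer logarithm, and the smallest cell containing two given cells. Hidden constants may depend on $\eps$ and on the family of objects.

\paragraph{Fat Objects.}
Objects are compact sets. The \emph{size} of an object is the side length of a smallest enclosing axis-parallel cube, and we assume that it is positive. We use only the following consequence of fatness in the sense of~\cite{Chan03}: for a constant $f$, an axis-parallel cube of side $s$ meets at most $f$ pairwise disjoint objects of size at least $s$. A family has \emph{constant description complexity} if its members are defined by a fixed semialgebraic formula with $O(1)$ real parameters. Elementary operations on $O(1)$ objects take constant time.

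\paragraph{Shifted Quadtrees.}
We use shifts in the manner of Chan~\cite{Chan98,Chan03}. Let $K\ge3$ be odd and $j\in\{1,\dots,K-1\}$. For $i\in\mathbb Z$, let $\sigma_i\in\{1,\dots,K-1\}$ satisfy $\sigma_i\equiv j2^{-i}\pmod K$. The \emph{cells of level $i$} of the quadtree $Q_j$ are the half-open cubes of the grid with coordinates $2^i(\mathbb Z+\sigma_i/K)$.

These grids are nested because $2\sigma_{i+1}\equiv\sigma_i$. The cells containing the origin exhaust $\R^d$, so any two cells lie in a smallest common cell, their \emph{join}. Parallel grid hyperplanes of level $i$ in different quadtrees are at least $2^i/K$ apart. Hence:
\begin{equation}\label{eq:shift}
\begin{minipage}{0.85\textwidth}
an object of size less than $2^i/K$ lies in the interior of a level-$i$ cell of $Q_j$ for all but at most $d$ values of $j$.
\end{minipage}
\end{equation}

A set of objects is \emph{housed} in a quadtree if each object $o$ has a \emph{home cell} $c(o)$ that contains $o$ in its interior and has side length $O(\mathrm{size}(o))$. We sort housed objects by the postorder of their home cells. An object \emph{avoids} a cell if it is disjoint from the closure of that cell. In particular, $o$ avoids every cell disjoint from $c(o)$. A cell $c$ \emph{blocks} $o$ if $c\subseteq c(o)$ and $o$ does not avoid $c$. By fatness, a cell blocks only $O(1)$ objects of any independent set.

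\paragraph{Fences.}
The following decomposition is similar to that of Bhore and Chan~\cite{BC25a}. A \emph{fence set} $F$ is a finite set of cells that is closed under joins. Closing $k$ cells under joins gives at most $2k$ cells and takes $O(k\log k)$ time. Together with the \emph{root} $\R^d$, the fences form a tree under inclusion in which each node has at most $2^d$ children. A balanced search tree finds the smallest node containing a given cell, and supports the insertion of fences, in logarithmic time~\cite[Chapter~2]{HP11}.

The \emph{group} of a node $c$ consists of the objects $o$ with $c(o)\subsetneq c$ that avoid all children of $c$. Put $\kappa=2^d+1$.

\begin{lemma}\label{lem:fences}
Let $F$ be a fence set for a housed set of objects.
\begin{enumerate}
\item[(a)] Objects in different groups are disjoint. Every object outside the groups is blocked by a fence, so an independent set contains $O(|F|)$ such objects.
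\item[(b)] Suppose that $F$ contains the home cell of every $m$-th object in the sorted order. Then for each node $c$, at most $\kappa m$ objects have their home cell strictly inside $c$ but not inside a child of $c$. In particular, every group has at most $\kappa m$ objects.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The group of $c$ lies in $c$ minus its children, and these regions are pairwise disjoint. Let $o$ be in no group, and let $c$ be the smallest node containing $c(o)$. If $c=c(o)$, then $c$ blocks $o$. Otherwise $o$ fails to avoid some child $c'$ of $c$. Then $c'$ meets $c(o)$ and does not contain it, so $c'\subseteq c(o)$ and $c'$ blocks $o$.

(b) The objects in question form an interval of the sorted order with at most $2^d$ subintervals removed. None of the at most $\kappa$ remaining intervals contains a sampled object.
\end{proof}

\paragraph{Maintaining a Single Solution.}
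Cardinal et al.~\cite{CIK21} showed that it suffices to report a solution in output-sensitive time, since their MIX algorithm can move gradually from one solution to the next. We need a version without an additive error and with a ratio that may grow with $n$, so we include a proof.

\begin{lemma}\label{lem:mix}
Suppose that a deterministic data structure for fat objects has worst-case update time $U\ge\log n$, and that on request it lists an independent set $I$ with $\OPT\le\alpha|I|$ in $O((\OPT+1)U)$ time. Then, for every fixed $\eps>0$, a $(1+\eps)\alpha$-approximate \textsc{MIS} $S$ can be maintained deterministically with $O(\alpha U)$ worst-case time and $O(1)$ changes per update.
\end{lemma}
\begin{proof}
Choose a small constant $\delta>0$ and then a large constant $s_0$. We work in rounds. With $s=|S|$ at the start of a round, the invariant is $\OPT\le(1+3\delta)\alpha s$. If $s<s_0$, the round is a single update. We perform it, list $I$, and replace $S$ by $\min\{|I|,2s+1\}$ elements of $I$. This preserves the invariant.

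Otherwise the round has $\lfloor\delta s\rfloor$ updates, which we queue. During the first half, we list $I$ for the objects present at the start of the round. If $|I|>s$, we take a subset $I'$ of $\min\{|I|,2s\}$ elements and transform $S$ into $I'$. During the second half, we apply the queued updates at double speed. A deleted object leaves $S$ immediately and is never added later.

For the transformation, apply~\eqref{eq:shift} with $K>3d/\delta+1$ to find a quadtree that houses all but $\delta s$ objects of $S\cup I'$. Lemma~\ref{lem:fences} with $m=\lceil\delta s\rceil$ splits these into groups of size $O(\delta s)$, apart from $O_\delta(1)\le\delta s$ objects. First remove from $S$ the objects outside the groups. Then, group by group, remove the old objects and add those of $I'$, starting with the groups in which this does not decrease $|S|$. Finally add the rest of $I'$. The set stays independent, and its size stays at least $(1-O(\delta))s$.

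The round takes $O(\alpha sU)$ time and $O(s)$ changes, and both can be spread over its updates. Let $z=\max\{s,\min\{|I|,2s\}\}$. At the end of the round $|S|\ge(1-\delta)z$. If $|I|\le2s$, then $\OPT\le\alpha|I|+\delta s$. Otherwise $z=2s$ and $\OPT\le(1+4\delta)\alpha s$. In both cases $\OPT\le(1+\delta)\alpha z$, which restores the invariant. Throughout the round, the ratio is $(1+O(\delta))\alpha$.
\end{proof}

\section{Dynamic Lower Envelopes in the Worst Case}\label{sec:envelope}

Chan's data structure handles a deletion by reinserting planes that might become exposed. We first isolate this mechanism and then give a worst-case schedule for the reinsertions. As usual, general position is simulated by symbolic perturbation.

\paragraph{Shallow Cuttings.}
The \emph{level} of a point is the number of planes strictly below it. A \emph{downward} region contains, with each of its points, all points vertically below that point. Its \emph{conflict list} consists of the planes that meet it. We use the following refinement of the algorithm of Chan and Tsakalidis~\cite{CT16}.

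\begin{lemma}[{Chan~\cite[Section~4]{Chan20}}]\label{lem:cutting}
There are constants $b>1$ and $c_1,c_2\ge1$ with the following property. Let $H$ be a set of at most $m$ planes and let $k\in[1,m]$. Suppose that we are given a set $\Gamma$ of at most $c_2m/(bk)$ downward tetrahedra with their conflict lists, each of size at most $c_1bk$. Then we can compute, in $O(m+\frac mk\log\frac mk)$ deterministic time, at most $c_2m/k$ downward tetrahedra with their conflict lists, each of size at most $c_1k$, that cover all points of $\bigcup\Gamma$ of level at most $k$.
\end{lemma}

The next lemma is essentially due to Chan. The hierarchy is that of~\cite{Chan20}, with the pruning rule of~\cite{KMRSS20}. The idea of emptying conflict lists gradually is from the conference version of~\cite{Chan10}; see the account in~\cite[Section~3.1]{Wang26}.

\begin{lemma}\label{lem:evict}
A set $H$ of $m$ planes can be preprocessed in $O(m\log m)$ time for the following operations, each in $O(\log^2m)$ worst-case time.
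\begin{itemize}
\item A deletion outputs $O(\log^2m)$ planes, which we call \emph{evicted}.
\item A query with a vertical line outputs $O(\log m)$ planes. Suppose that $h\in H$ is neither deleted nor evicted, and that all planes of $H$ strictly below $h$ on the line are deleted. Then the output contains an undeleted plane that is no higher than $h$ on the line.
\end{itemize}
\end{lemma}
\begin{proof}
Let $k_i=m/b^i$ and $q=\lfloor\log_bm\rfloor$. As in~\cite{Chan20}, start with $H_0=H$ and $\Gamma_0=\{\R^3\}$. For $i=1,\dots,q$, obtain $\Gamma_i$ from Lemma~\ref{lem:cutting} applied to $H_{i-1}$, $\Gamma_{i-1}$, and $k_i$. Let $H_i$ consist of the planes of $H_{i-1}$ that meet at most $2c_1c_2q$ members of $\Gamma_1\cup\dots\cup\Gamma_i$. For $0\le i\le q$ and $\Delta\in\Gamma_i$, store the list $L(\Delta)$ of planes of $H_i$ that meet $\Delta$. Each plane is in $O(\log m)$ lists. Preprocess the lower envelope of $H_q$ for point location. This completes one \emph{layer}.

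There are at most $c_1c_2m$ incidences between $H_{i-1}$ and $\Gamma_i$, so $|H\setminus H_q|\le m/2$. We build further layers recursively on $H\setminus H_q$. There are $O(\log m)$ layers, and the total time is $O(m\log m)$.

When a plane is deleted, we advance a pointer by $\lceil c_1b\rceil$ positions in every list that contains it, and evict the planes that the pointer passes. The lists themselves do not change. A query returns the lowest plane of the set $H_q$ of each layer.

Let $h$ be as in the statement, consider the layer with $h\in H_q$, and let $v$ be the point of $h$ on the query line. Suppose that $v\in\Delta\in\Gamma_i$, as is the case for $i=0$. Then $h\in L(\Delta)$ and $|L(\Delta)|\le c_1k_i$. Since $h$ is not evicted, fewer than $k_i/b$ planes of $L(\Delta)$ are deleted. Every plane of $H_i$ strictly below $v$ is deleted and belongs to $L(\Delta)$. So $v$ has level less than $k_{i+1}$ in $H_i$, and if $i<q$ it is covered by $\Gamma_{i+1}$.

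By induction, $v$ lies in some $\Delta\in\Gamma_q$. As $k_q/b<1$, no plane of $L(\Delta)$ is deleted. The plane returned by this layer passes through or below $v$, so it is in $L(\Delta)$ and is undeleted.
\end{proof}

\paragraph{The Schedule.}
We group planes by the time at which they were inserted or evicted. Thus the schedule does not depend on the number of evictions, and evictions never cause further evictions.

\begin{proof}[Proof of Theorem~\ref{thm:envelope}]
Number the updates as steps $0,\dots,N-1$. Call a plane \emph{fresh} at a step if it is inserted at that step, or if it is present and is evicted from some structure at that step. For every $1\le i\le\lceil\log_2N\rceil$ and every interval $J=[a,a+2^i)$ with $2^i\mid a$, the \emph{block} $B_J$ is the structure of Lemma~\ref{lem:evict} for the planes that are fresh at some step of $J$. It passes through three phases.
\begin{enumerate}
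\item During the $2^{i-1}$ steps after $J$, we build it.
\item During the next $2^{i-1}$ steps, we apply to it the deletions of steps $[a,a+2^{i+1})$, four steps at a time. Each of these deletions has occurred by the time it is needed.
\item During $[a+2^{i+1},a+2^{i+2})$, the block is \emph{active} and receives each deletion immediately. Afterwards it is discarded.
\end{enumerate}
At most three blocks exist for each $i$ at any time, and each processes at most four deletions per step. So $\phi=O(\log^3N)$ bounds the number of planes that are fresh at one step. Building $B_J$ takes $O(\phi2^i\log N)$ time, which is $O(\phi\log N)$ per step. Summing over $i$ gives the update time $O(\log^5N)$.

A query after step $\tau$ asks all active blocks, adds the planes that were fresh during the last four steps, and returns the lowest present plane among these. This takes $O(\log^3N)$ time.

For correctness, let $h$ be a lowest present plane, and let $s$ be the last step at which it was fresh. We may assume $s\le\tau-4$. Let $J_i=[a_i,a_i+2^i)$ be the interval of length $2^i$ that contains $s$, and take the largest $i\ge1$ with $a_i+2^{i+1}\le\tau$. Then $\tau<a_{i+1}+2^{i+2}\le a_i+2^{i+2}$, so $B_{J_i}$ is active. It contains $h$, and it has not evicted $h$, because that would have made $h$ fresh after step $s$. Its undeleted planes are exactly its present planes. By Lemma~\ref{lem:evict}, it returns a present plane no higher than $h$.
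\end{proof}

\section{Disks of Arbitrary Radii in the Plane}\label{sec:disks}

By Lemma~\ref{lem:mix}, it suffices to list a good solution in $O((\OPT+1)\log^8n)$ time. As in~\cite{BNTW}, we work bottom-up in a sparsified hierarchical grid and treat cells as obstacles; see also~\cite{BC25b}.

\subsection{Data Structures}

\paragraph{Separating the Scales.}
Assume $\eps\le1/4$. Choose an odd $K>1+1/\eps$, an integer $u$ with $2^u\ge100K$, and $g=\lceil u/\eps\rceil$. Put $\rho_i=2^{i-g+u}$. We form one \emph{subfamily} for each quadtree $Q_j$ and each residue $i_0$ modulo $g$. It contains a disk if, for some $i\equiv i_0\pmod g$, the radius is in $[\rho_i,2^{i-u})$ and the disk lies in the interior of a level-$i$ cell of $Q_j$. That cell is its home cell.

Each radius is admissible for $g-2u$ residues. By~\eqref{eq:shift} and averaging, one of the $O(1)$ subfamilies has an independent set of size at least $(1-2\eps)^2\OPT$. We treat the subfamilies separately and report the best solution. Fix one from now on. The choice of $\rho_i$ ensures that
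\begin{equation}\label{eq:gap}
\text{a home cell strictly inside a home cell of level $i$ has side length at most }\rho_i/100.
\end{equation}

Two disks with the same home cell, of level $i$, are in the same \emph{class} if their radii and center coordinates agree after rounding down to multiples of $\rho_i/1000$. A cell has $O(1)$ classes, and two disks in one class have Hausdorff distance less than $\rho_i/400$. We break ties in the sorted order so that each class is an interval.

\paragraph{Avoidance Queries.}
Because our obstacles are squares, we can use planes in place of the distance functions of~\cite{BNTW}.

\begin{lemma}\label{lem:avoid}
With $O(\log^8n)$ worst-case update time, we can answer the following query in $O(\log^7n)$ time: given a cell $c$ and an interval of the sorted order, find the first disk in the interval that avoids $c$, if there is one.
\end{lemma}
\begin{proof}
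Consider the point of the closure of $c$ that is nearest to the center $z$ of a disk $D$ of radius $r$. We see that $D$ avoids $c$ if and only if one of the following holds:
\begin{itemize}
\item the bounding square of $D$ avoids $c$; or
\item for some corner $p$ of $c$, the center $z$ is in the closed quadrant at $p$ opposite to $c$, and $p\notin D$.
\end{itemize}
A balanced search tree that stores extreme coordinates decides whether some disk in the interval satisfies the first condition. For the second, note that $p\notin D$ is equivalent to $2z\cdot p-|z|^2+r^2<|p|^2$. The left side is affine in $p$. So we need a lowest plane at $p$ subject to three range restrictions: one on the sorted order and two on the coordinates of $z$.

Willard and Lueker~\cite{WL85} showed that a range restriction can be added to a dynamic structure for any decomposable searching problem, at the cost of a factor $O(\log n)$ in the worst-case update and query times. Applied three times to Theorem~\ref{thm:envelope}, this gives update time $O(\log^8n)$ and decision time $O(\log^6n)$. Binary search over the interval finds the first disk.
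\end{proof}

\subsection{Computing an Independent Set}

\paragraph{Marking Cells.}
Let $D_1$ be the first disk in the sorted order. Let $D_{k+1}$ be the first disk after $D_k$ that avoids $c(D_k)$, and stop when there is none. We \emph{mark} the cells $c(D_1),c(D_2),\dots$. They are distinct and appear in postorder, so a stack computes their inclusion forest in linear time. In the rest of this section, \emph{child} refers to that forest.

\begin{lemma}\label{lem:mark}
Every disk is blocked by a marked cell. Every marked cell with exactly one child is the home cell of a disk that avoids this child.
\end{lemma}
\begin{proof}
Let $D$ be a disk, and let $D_k$ be the last of the chosen disks that does not come after $D$. Then $D$ does not avoid $c(D_k)$, so $c(D)$ and $c(D_k)$ are nested. By the postorder, $c(D_k)\subseteq c(D)$, and hence $c(D_k)$ blocks $D$. If $c(D_k)$ has exactly one child, then that child is the preceding marked cell $c(D_{k-1})$, which $D_k$ avoids.
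\end{proof}

\paragraph{Selecting Disks.}
Consider a marked cell $c$ of level $i$ and one of its nonempty classes. A child of $c$ is \emph{near} the class if its distance from the first disk of the class is at most $\rho_i/100$. A child that is not near is avoided by the whole class. If at most one child is near, Lemma~\ref{lem:avoid} therefore finds a disk of the class that avoids all children, provided that one exists. We call this disk the \emph{representative} of the class. A class with two or more near children gets no representative.

Let $I_c$ be a maximum independent set among the $O(1)$ representatives in $c$, and let $I=\bigcup_cI_c$. The set $I$ is independent, since $I_c$ lies in $c$ minus its children.

Let $\nu_0$, $\nu_1$, and $\nu_2$ be the numbers of marked cells with no child, one child, and at least two children. Then $\nu_2\le\nu_0$, and Lemma~\ref{lem:mark} gives $|I|\ge\nu_0+\nu_1$. Hence at most $2|I|$ cells are marked, and computing $I$ takes $O((|I|+1)\log^7n)$ time.

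\paragraph{Approximation Ratio.}
We use one packing fact three times.

\begin{lemma}\label{lem:three}
At most two pairwise disjoint disks of radius at least $\rho$ can be within distance $\rho/10$ of a point $p$.
\end{lemma}
\begin{proof}
Suppose that there are three. Each contains a disk of radius $\rho$ whose center is within $1.1\rho$ of $p$. Two of the centers subtend an angle of at most $120^\circ$ at $p$. Their distance is at most $1.1\sqrt3\,\rho<2\rho$, a contradiction.
\end{proof}

The four-coloring step in the next proof follows the analysis of da Fonseca et al.~\cite{FSF} for unit disks.

\begin{lemma}\label{lem:ten}
Every independent set $S^*$ of the subfamily has $|S^*|\le10|I|$.
\end{lemma}
\begin{proof}
We divide the disks of $S^*$ into three types.

\emph{Type 1: disks blocked by a marked cell strictly inside their home cell.} If such a marked cell has side length $s$, then by~\eqref{eq:gap} these disks have radius at least $100s$. They are within distance $s$ of its center. Lemma~\ref{lem:three} allows two per marked cell, for a total of at most $2(\nu_0+\nu_1+\nu_2)$. By Lemma~\ref{lem:mark}, each remaining disk has a marked home cell, and it avoids all children of that cell.

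\emph{Type 2: remaining disks whose class has at least two near children.} Let the home cell have level $i$ and $k\ge2$ children. By~\eqref{eq:gap}, such a disk is within $\rho_i/10$ of the centers of two children. By Lemma~\ref{lem:three}, each center is used by at most two disks. So the cell has at most $k$ disks of this type. The cells with at least two children have at most $\nu_0+\nu_2$ children in total, and this bounds the number of disks of type~2.

\emph{Type 3: all other disks.} The class of such a disk has a representative. Fix a marked cell $c$ of level $i$. Connect two disks of type~3 with home cell $c$ by an edge if their distance is at most $\rho_i/100$, and draw the edge as the segment between their centers. It consists of two radii and a gap between them.

Every point of the gap is within $\rho_i/100$ of both disks, so by Lemma~\ref{lem:three} it is not within $\rho_i/10$ of a third one. Thus a gap meets no third disk and no other gap, and the graph is planar. By the Four Color Theorem, at least a quarter of these disks have pairwise distances greater than $\rho_i/100$. Their representatives are pairwise disjoint. Hence $c$ is the home cell of at most $4|I_c|$ disks of type~3.

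Altogether,
\[
|S^*|\le2(\nu_0+\nu_1+\nu_2)+(\nu_0+\nu_2)+4|I|\le6\nu_0+2\nu_1+4|I|\le10|I|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disks}]
Maintain the structure of Lemma~\ref{lem:avoid} for every subfamily. By Lemma~\ref{lem:ten}, the largest of the sets $I$ is a $10/(1-2\eps)^2$-approximation, and we can list it in $O((\OPT+1)\log^7n)$ time. Apply Lemma~\ref{lem:mix} and rescale $\eps$.
\end{proof}

\section{Fat Objects of Arbitrary Size in Higher Dimensions}\label{sec:fat}

Take $K=2d+1$, and assign to each object the smallest level $i$ for which its size is less than $2^i/K$. By~\eqref{eq:shift}, one of the $2d$ quadtrees houses at least half of an optimal solution. We handle the quadtrees separately, so we may assume that all objects are housed in one of them.

\subsection{Choosing the Fences}

\paragraph{Range Searching.}
We need to count or list the objects whose home cell lies inside (or strictly inside) a given cell, and that avoid up to $2^d$ other given cells. An object and its home cell are described by $O(1)$ real numbers. By quantifier elimination and linearization~\cite{AM94}, the query is a Boolean combination of $O(1)$ halfspace conditions in a fixed dimension.

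Matou\v sek's partition trees~\cite{Mat92} can be built deterministically in $O(N\log N)$ time and answer such counting queries in $O(N^{1-\beta})$ time, for a constant $0<\beta<1$. Each listed object costs $O(\log N)$ more. Deletions only adjust counts along a path, and the worst-case logarithmic method~\cite{Overmars83} supports insertions. The worst-case update time is $O(\log^2N)$. We also keep the sorted order in a balanced tree that supports selection by rank.

Put $m=\lceil N^{1-\beta/2}\rceil$. By Lemma~\ref{lem:fences}, each fence may cost $O(1)$ objects of the optimum. The next lemma pays for the fences with a solution that survives many deletions.

\begin{lemma}\label{lem:stock}
With these data structures, we can compute an integer $h\ge0$, a fence set $F$ with all its groups, and $h$ lists of $m$ objects each, called \emph{stocks}, such that
\begin{enumerate}
\item[(a)] $|F|\le2h$;
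\item[(b)] objects from different stocks are disjoint; and
\item[(c)] every group has at most $2\kappa m$ objects.
\end{enumerate}
The running time is $O((h+1)m\log N)$.
\end{lemma}
\begin{proof}
Take the home cell of every $m$-th object and close this set under joins. We process the resulting $O(N/m)$ \emph{candidates} bottom-up and decide which ones to keep. For a candidate $c$, let $M(c)$ be the set of maximal kept cells strictly inside $c$. If $|M(c)|\ge2$, keep $c$. Otherwise, count the objects $o$ with $c(o)\subseteq c$ that avoid the cell in $M(c)$, if there is one. If the count is at least $m$, keep $c$ and put $m$ of these objects into a new stock. If not, discard $c$.

Let $F$ be the set of kept cells. The join $c$ of two disjoint kept cells is a candidate with $|M(c)|\ge2$, so $F$ is a fence set. Every fence with at most one child has a stock, which gives~(a). The stock of $c$ lies in $c$ minus its children, which gives~(b).

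For~(c), consider the group of a node $c$. By Lemma~\ref{lem:fences}(b) applied to the candidates, all but $\kappa m$ of its objects have their home cell inside a child $c'$ of $c$ in the tree of candidates. For such an object, $c'$ was discarded. The cell in $M(c')$, if any, is then a child of $c$ in $F$, so the object was counted at $c'$. Hence each of the at most $2^d$ cells $c'$ contributes fewer than $m$ objects.

The counting queries take $O((N/m)N^{1-\beta})=O(m)$ time in total. Each of the $O(h+1)$ stocks and groups is listed in $O(m\log N)$ time.
\end{proof}

\subsection{Dynamic Maintenance}

An \emph{$(N,R,U)$-structure} handles up to $N$ updates, starting from the empty set. It represents an independent set $I$ with $\OPT\le R|I|$ and stores $|I|$. Initialization and each update take at most $U$ time, and $I$ can be listed in $U$ time per element.

\begin{lemma}\label{lem:step}
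Let $N$ be larger than a suitable constant. If there is a $(3\kappa m,R,U)$-structure, then there is an $(N,\,R+O(1),\,O(U+\log^2N))$-structure. The hidden constants do not depend on $R$ or $U$.
\end{lemma}
\begin{proof}
We call the given structures \emph{small}, and we measure time in \emph{units} of $U+\log^2N$. The new structure runs through a sequence of \emph{versions}.

\smallskip\noindent\textbf{One Version.}
A version starts from a snapshot of the objects. We apply Lemma~\ref{lem:stock} and insert each group into its own small structure. This takes $O((h+1)m)$ units. For each later update, we find the group of the object, if it has one, and pass the update to that group. A deleted object is also removed from its stock.

We split groups so that they stay small. The invariant is that a small structure has processed at most $2\kappa m$ updates when it enters service. Suppose that the group of a node $c$ has received $m$ further updates. We read its at most $(2\kappa+1)m$ objects from its update log, add the home cell of every $m$-th of them to the fences, and close under joins. New joins can only involve these cells and the children of $c$. So there are $O(1)$ new fences, all strictly inside $c$ and not inside a child of $c$, and no other group is affected.

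By Lemma~\ref{lem:fences}(b), each of the $O(1)$ resulting groups has at most $\kappa m$ of these objects. We build their small structures in the background during the next $m$ updates to the old group, and replay those updates at double speed. Then the new fences and groups replace the old group. This preserves the invariant, and no small structure processes more than $(2\kappa+2)m\le3\kappa m$ updates. An update to a version takes $O(1)$ units.

\smallskip\noindent\textbf{The Solution.}
A version has two independent sets. One takes an object from each nonempty stock, and the other is the union of the solutions of the groups. Let $I$ be the larger one. We keep both sizes, as well as lists of the nonempty stocks and groups.

Call the version \emph{valid} during the first $(h+1)m/4$ updates after its snapshot. Each completed split uses $2m$ updates of its own, so a valid version has $O(h)$ fences, and none if $h=0$. Emptying a stock takes $m$ deletions, so at least $h/2$ stocks are nonempty. By Lemma~\ref{lem:fences}(a),
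\[
\OPT\le O(h)+\sum_{\text{groups }G}\OPT(G)\le(O(1)+R)\,|I|.
\]

\smallskip\noindent\textbf{Changing Versions.}
The first version starts from the empty set. When a version enters service, we take the next snapshot by freezing the data structures used in Lemma~\ref{lem:stock} and queueing their updates. In the background, we build the next version. We then apply the queued updates to it and to the frozen structures. When the queue is empty, the new version enters service.

We spend $\lambda$ units per update on this work, for a large constant $\lambda$. A version with parameter $h$ then enters service within $1+O((h+1)m/\lambda)$ updates of its snapshot. In particular, it is valid at that moment.

Let $h'$ be the parameter of the next version. We claim that $h'=O(h+1)$. At the time of the new snapshot, the current version has $O(h)$ fences, and its groups hold $O((h+1)m)$ objects. So only $O(h+1)$ of the new stocks consist entirely of objects in these groups. Every other new stock contains a blocked object. One such object from each gives an independent set, so there are $O(h)$ of these stocks. This proves the claim.

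Consequently a version is replaced within $2+O((h+1)m/\lambda)$ updates of its snapshot. For large $\lambda$ and $m\ge16$, it is valid throughout its service.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fat}]
Running the smallest-first greedy algorithm after every update gives an $(N,f,O(N^2))$-structure. We use it when $N\le\max\{\sqrt t,N_0\}$, for a large constant $N_0$. For larger $N$ we apply Lemma~\ref{lem:step} recursively. Since $3\kappa m\le N^{1-\beta/4}$, the recursion has depth $J=O(1+\log\frac{\log n}{\log t})$. The ratio is $f+O(J)$, and the update time is $2^{O(J)}(t+\log^2n)=t\cdot(\log n)^{O(1)}$. Lemma~\ref{lem:mix} completes the proof.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

We use the following data structure version of the hardness of Hopcroft's problem.

\begin{hypothesis}
There are an integer $C\ge1$ and a real $0<\gamma\le1$ such that the following holds for all sufficiently large $m$. No deterministic data structure stores every set $X$ of $m$ points of $\{1,\dots,m^C\}^2$ in $m^{1+\gamma}$ bits and decides, by reading at most $m^\gamma$ bits, whether a query line with integer coefficients of absolute value at most $m^C$ contains a point of $X$. Only bits read are counted, and computation is free.
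\end{hypothesis}

The best known query time with near-linear space is about $\sqrt m$~\cite{Mat92}, and polynomial lower bounds are known in a restricted geometric model~\cite{Eri00}. The hypothesis asks only for some positive exponent. It is unproved.

Our reduction works in the cell-probe model with $O(\log n)$-bit words and coordinates. We assume that every fixed sequence of $M\le n$ updates takes $O(Mt)$ probes in expectation. The solution is stored as a list of object labels. After each update, it must be an $\alpha$-approximate independent set with probability at least $2/3$.

\subsection{Hard Queries and Their Geometric Encoding}

A \emph{positive pair} $(X,\ell)$ is an input and a query line as in the hypothesis with $X\cap\ell\ne\emptyset$. A \emph{scheme} is a deterministic data structure that uses $m^{1+3\gamma/4}$ bits, reads at most $m^{3\gamma/4}$ bits per query, and outputs an index into $X$. It \emph{solves} $(X,\ell)$ if the indexed point is on $\ell$.

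\begin{lemma}\label{lem:hard}
Under the Incidence Hypothesis, for every large $m$ there is a distribution $\mu_m$ on positive pairs such that every scheme solves a pair drawn from $\mu_m$ with probability less than $p=m^{-\gamma/8}$.
\end{lemma}
\begin{proof}
Suppose not. By the minimax theorem, some random scheme solves each positive pair with probability at least $p$. We derandomize as in Newman's theorem~\cite{Newman91}. There are $2^{O(m\log m)}$ pairs, so by Chernoff's bound there is a list of $m^{O(1)}$ schemes such that each positive pair is solved by at least a $p/2$ fraction of them.

For a fixed $X$ there are only $m^{O(1)}$ lines. Hence some $O(p^{-1}\log m)$ schemes of the list together solve all its positive pairs. Store $X$, the indices of these schemes, and their encodings of $X$. A query runs them all and checks their answers. This uses $O(m^{1+7\gamma/8}\log m)$ bits and reads $O(m^{7\gamma/8}\log m)$ bits, contradicting the hypothesis.
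\end{proof}

Next we encode points by balls and lines by small regions. The four-dimensional construction is related to Erickson's reduction of Hopcroft's problem to halfspace range checking~\cite{Eri95}.

\begin{lemma}\label{lem:gadget}
Let $(d,r)$ be $(4,1)$ or $(2,2)$. There is an $\eta=m^{-O(1)}$ for which we can assign a ball $B(a)\subset\R^d$ to each grid point $a$, and $r$ disjoint balls of radius $\eta$, called \emph{windows}, to each query line $\ell$ through a grid point, such that:
\begin{enumerate}
\item[(a)] all balls and windows lie in the unit ball, and every $B(a)$ contains the ball of radius $\eta$ about the origin;
\item[(b)] if $a\in\ell$, then $B(a)$ has distance at least $\eta$ from every window of $\ell$; and
\item[(c)] if $a\notin\ell$, then $B(a)$ contains the $\eta$-neighborhood of some window of $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Scale the grid into the unit disk, and write $\ell=\{a:a\cdot u=w\}$ with $u=(\cos\theta,\sin\theta)$ and $|w|\le1$. There is a $\zeta=m^{-O(1)}$, $\zeta\le1$, such that $|a\cdot u-w|\ge\zeta$ for all grid points $a\notin\ell$. We define $r$ window centers and a quadratic function $g_a$.

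For $d=2$, let $g_a(y)=1+2a\cdot y-|y|^2$. The centers are $s_+u$ and $s_-u$, where $s_\pm=w\pm\sqrt{w^2+1}$. Then $g_a(s_\pm u)=2s_\pm(a\cdot u-w)$. The numbers $s_\pm$ have opposite signs, and their absolute values are in $[\sqrt2-1,\sqrt2+1]$.

For $d=4$, let
\[
x=(\cos2\theta,\ \sin2\theta,\ w\cos\theta,\ w\sin\theta),\qquad
v_a=\bigl(\tfrac12(a_1^2-a_2^2),\ a_1a_2,\ -2a_1,\ -2a_2\bigr).
\]
Then $|x|^2=1+w^2$ and $(a\cdot u-w)^2=|x|^2+v_a\cdot x-(1-|a|^2/2)$. The center is $x/|x|^2$, and we let $g_a(y)=1+v_a\cdot y-(1-|a|^2/2)|y|^2$. Its value at the center is $(a\cdot u-w)^2/(1+w^2)$.

In both cases $g_a(0)=1$. If $a\in\ell$, then $g_a$ vanishes at all centers. Otherwise $g_a\ge\zeta^2/2$ at some center. The set $B(a)=\{y:g_a(y)\ge\zeta^2/4\}$ is a ball. All these balls and centers lie in a fixed ball on which the functions $g_a$ are $O(1)$-Lipschitz. After scaling by a constant, a small constant multiple of $\zeta^2$ serves as $\eta$.
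\end{proof}

\subsection{Nesting the Instances}

The argument is in the spirit of the chronogram method of Fredman and Saks~\cite{FS89}.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Use $(d,r)=(4,1)$ for~(i) and $(d,r)=(2,2)$ for~(ii) and~(iii). Dimensions above four follow by keeping the same centers and radii.

Let $n_1$ be the largest power of two not exceeding $\sqrt n$, and let $n_{i+1}$ be the largest power of two not exceeding $n_i^{\gamma/2}$. Let $L$ be the number of indices with $n_i\ge t^{28/\gamma}$. Then $2^L\le\log n$ and $L\ge\Omega(\log\frac{\log n}{\log t})-O(1)$. We may assume $L\ge1$. We show, for large $n$, that $\alpha\ge L/2$ in~(i) and~(ii), and that $\alpha\ge2-2^{1-L}$ in~(iii). Suppose otherwise.

\smallskip\noindent\textbf{The Update Sequence.}
A \emph{call of depth $i$} receives $r^{i-1}$ disjoint congruent balls, its \emph{frames}. The sequence consists of one call of depth~1, whose frame is the unit ball. A call of depth $i$ proceeds as follows.
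\begin{enumerate}
\item Draw $X$ from the first marginal of $\mu_{n_i}$. Insert a scaled copy of $\{B(a):a\in X\}$ into each frame. Label each ball by its depth, its frame, and its index in $X$.
\item If $i<L$, repeat $n_i/n_{i+1}$ times: draw $\ell$ from $\mu_{n_i}$ conditioned on $X$, and make a call of depth $i+1$ whose frames are the copies of the windows of $\ell$. If $i=L$, draw one such line and declare a \emph{checkpoint}.
\item Delete the balls inserted in step~1.
\end{enumerate}
Each draw uses fresh randomness. There are $n_1/n_i$ calls of depth $i$, so the sequence has $O(n_1\log n)\le n$ updates. The smallest margin in Lemma~\ref{lem:gadget}, after scaling, is $\prod_in_i^{-O(1)}=n^{-O(1)}$. Hence we can round all balls to $O(\log n)$ bits without changing the intersections used below.

\smallskip\noindent\textbf{A Good Solution Answers a Query.}
At a checkpoint, each depth $i$ has a current pair $(X_i,\ell_i)$. Call a ball of depth $i$ \emph{hidden} if its point lies on $\ell_i$. In~(i) and~(ii), give the balls of depth $i$ weight $r^{1-i}$; in~(i) all weights are~$1$. Taking one hidden ball in every frame gives an independent set of weight $L$. For $r=2$, it has $2^L-1$ elements.

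Now consider an independent set without hidden balls. In a frame of depth $i$ it uses at most one ball of depth $i$, and such a ball covers one of the $r$ windows. So the maximum weight $w_i$ that such a set can have in one of these frames satisfies
\[
w_i\le\max\{r\,w_{i+1},\ r^{1-i}+(r-1)w_{i+1}\},\qquad w_{L+1}=0.
\]
Induction gives $w_i\le r^{2-i}$, so $w_1\le2$. For $r=2$, the same argument with unit weights bounds the cardinality by $2^{L-1}$. In all three cases, an $\alpha$-approximate solution therefore contains a hidden ball.

\smallskip\noindent\textbf{Extracting a Scheme.}
Choose a checkpoint uniformly at random. Let $T_i$ be the number of probes from the start of the current call of depth $i$ up to the checkpoint. All calls of depth $i$ contain equally many checkpoints, so $\mathbb E[T_i]=O(tn_i\log n)$. Since $t\ge\log n$, Markov's inequality shows that with probability at least $5/6$ we have $T_j\le t^4n_j$ for all $j$. Hence there is a depth $i$ such that, with probability at least $1/(2L)$, these bounds hold and the solution is an independent set containing a hidden ball of depth $i$.

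By averaging, we can fix the following without decreasing this probability: the checkpoint, the algorithm's random bits, and all draws other than $X_i$ and the lines drawn for it. Given $X_i$, the earlier lines of this call are independent of $\ell_i$, so we can also fix them as a function of $X_i$. Only $(X_i,\ell_i)$ is still random, and it has distribution $\mu_{n_i}$. The memory at the start of the call is now fixed, and we hard-wire it into the following scheme.

To encode $X_i$, simulate the algorithm from the start of the call until $\ell_i$ is about to be drawn. Store $X_i$, the registers, and a sorted table of the memory cells changed so far. To answer $\ell_i$, simulate the remaining updates up to the checkpoint. They depend only on $\ell_i$, and there are none if $i=L$. A probe to a cell not written during this simulation is served by binary search in the table or, failing that, from the hard-wired memory. Finally, read the solution, which has at most $2^L$ elements, and test its balls of depth $i$ for a point on $\ell_i$. Either procedure stops if it exceeds the bounds above.

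For large $n$, this uses at most $t^6n_i$ bits and reads at most $t^7n_i^{\gamma/2}$ bits per query. Since $t^7\le n_i^{\gamma/4}$, it is a scheme. It solves $(X_i,\ell_i)$ with probability at least $1/(2L)\ge n_i^{-\gamma/8}$, contradicting Lemma~\ref{lem:hard}.
\end{proof}

\section{Conclusions}

For disks, a constant ratio in polylogarithmic update time needs neither randomization nor amortization. Under the Incidence Hypothesis, the result extends neither to weights nor to balls in dimension four or more. For such balls, Theorems~\ref{thm:fat} and~\ref{thm:lb} determine the optimal ratio up to a constant factor for all update times above a fixed power of $\log n$.

Removing the hypothesis appears difficult. Lemma~\ref{lem:mark} holds for all fat objects, and it turns any polylogarithmic dynamic structure for avoidance queries into a constant-factor approximation. An unconditional version of Theorem~\ref{thm:lb}(i) would therefore give a superpolylogarithmic cell-probe lower bound for a dynamic range searching problem.

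\paragraph{Open Problems.}
Three gaps remain. First, the best ratio for disks in polylogarithmic time lies between $2$ (conditionally) and $10+\eps$, and we do not match the ratio $5+\eps$ that is possible in $\tilde O(n^{3/4})$ time~\cite{CIK21}. Second, we have no upper bound that matches Theorem~\ref{thm:lb}(ii) for arbitrary weights. Third, for balls in $\R^3$ we obtain ratio $O(\log\log n)$ but do not rule out a constant. Recent progress on bichromatic closest pairs in $\R^3$~\cite{EMST26} suggests that this case may behave differently from dimension four.

\begin{thebibliography}{99}\small

\bibitem{AM94} P.~K. Agarwal and J.~Matou\v sek. On range searching with semialgebraic sets. \emph{Discrete Comput. Geom.} 11, 1994.

\bibitem{BC25a} S.~Bhore and T.~M. Chan. Fast static and dynamic approximation algorithms for geometric optimization problems: Piercing, independent set, vertex cover, and matching. \emph{SODA}, 2025. arXiv:2407.20659.

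\bibitem{BC25b} S.~Bhore and T.~M. Chan. Dynamic independent set of disks (and hypercubes) made easier. \emph{SOSA}, 2025.

\bibitem{BNTW} S.~Bhore, M.~N\"ollenburg, C.~D. T\'oth, and J.~Wulms. Fully dynamic maximum independent sets of disks in polylogarithmic update time. \emph{SoCG}, 2024, and \emph{Discrete Comput. Geom.}, 2025. arXiv:2308.00979.

\bibitem{CIK21} J.~Cardinal, J.~Iacono, and G.~Koumoutsos. Worst-case efficient dynamic geometric independent set. \emph{ESA}, 2021. Revised version: arXiv:2108.08050.

\bibitem{Chan98} T.~M. Chan. Approximate nearest neighbor queries revisited. \emph{Discrete Comput. Geom.} 20, 1998.

\bibitem{Chan03} T.~M. Chan. Polynomial-time approximation schemes for packing and piercing fat objects. \emph{J. Algorithms} 46, 2003.

\bibitem{Chan10} T.~M. Chan. A dynamic data structure for 3-d convex hulls and 2-d nearest neighbor queries. \emph{J. ACM} 57, 2010. Conference version in \emph{SODA}, 2006.

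\bibitem{Chan20} T.~M. Chan. Dynamic geometric data structures via shallow cuttings. \emph{Discrete Comput. Geom.} 64, 2020. arXiv:1903.08387.

\bibitem{CT16} T.~M. Chan and K.~Tsakalidis. Optimal deterministic algorithms for 2-d and 3-d shallow cuttings. \emph{Discrete Comput. Geom.} 56, 2016.

\bibitem{CCJ90} B.~N. Clark, C.~J. Colbourn, and D.~S. Johnson. Unit disk graphs. \emph{Discrete Math.} 86, 1990.

\bibitem{Eri95} J.~Erickson. On the relative complexities of some geometric problems. \emph{CCCG}, 1995.

\bibitem{Eri00} J.~Erickson. Space-time tradeoffs for emptiness queries. \emph{SIAM J. Comput.} 29, 2000.

\bibitem{EJS05} T.~Erlebach, K.~Jansen, and E.~Seidel. Polynomial-time approximation schemes for geometric intersection graphs. \emph{SIAM J. Comput.} 34, 2005.

\bibitem{EMST26} Euclidean minimum spanning trees in three dimensions in near-linear time. Preprint, arXiv:2612.39536, 2026.

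\bibitem{FSF} G.~D. da Fonseca, V.~G. Pereira de S\'a, and C.~M.~H. de Figueiredo. Shifting coresets: Obtaining linear-time approximations for unit disk graphs and other geometric intersection graphs. arXiv:1402.4722.

\bibitem{FS89} M.~L. Fredman and M.~E. Saks. The cell probe complexity of dynamic data structures. \emph{STOC}, 1989.

\bibitem{HP11} S.~Har-Peled. \emph{Geometric Approximation Algorithms}. AMS, 2011.

\bibitem{HNW20} M.~Henzinger, S.~Neumann, and A.~Wiese. Dynamic approximate maximum independent set of intervals, hypercubes and hyperrectangles. \emph{SoCG}, 2020.

\bibitem{KMRSS20} H.~Kaplan, W.~Mulzer, L.~Roditty, P.~Seiferth, and M.~Sharir. Dynamic planar Voronoi diagrams for general distance functions and their algorithmic applications. \emph{Discrete Comput. Geom.} 64, 2020.

\bibitem{Liu22} C.-H. Liu. Nearly optimal planar $k$ nearest neighbors queries under general distance functions. \emph{SIAM J. Comput.} 51, 2022.

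\bibitem{Mat92} J.~Matou\v sek. Efficient partition trees. \emph{Discrete Comput. Geom.} 8, 1992.

\bibitem{Newman91} I.~Newman. Private vs.\ common random bits in communication complexity. \emph{Inform. Process. Lett.} 39, 1991.

\bibitem{Overmars83} M.~H. Overmars. \emph{The Design of Dynamic Data Structures}. LNCS 156, Springer, 1983.

\bibitem{Wang26} H.~Wang. Dynamic 3D convex hulls revisited and applications. arXiv:2602.18653, 2026. Cited only for its review of Chan's data structure.

\bibitem{WL85} D.~E. Willard and G.~S. Lueker. Adding range restriction capability to dynamic data structures. \emph{J. ACM} 32, 1985.

\end{thebibliography}
\end{document}
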